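\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\1}{\mathbf{1}}
\newcommand{\enddef}{\hfill$\diamond$}

\title[Short proofs of the decomposition theorems]{Short proofs of the decomposition theorems for log-correlated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two decomposition theorems of Junnila, Saksman and Webb. The first couples two Gaussian fields so that their difference is H\"older continuous, provided that their covariances differ by a kernel in $H^{d+\varepsilon}_{loc}$. We obtain the coupling from one formula, in which both fields are driven by the same white noise. The second splits a log-correlated field locally into an almost $\star$-scale invariant field and an independent H\"older continuous one. We obtain it by rescaling and completing a square. In both proofs the Sobolev hypothesis is used through the same Cauchy--Schwarz inequality.
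\end{abstract}

\maketitle

\section{Introduction}

Results on Gaussian multiplicative chaos are often proved first for a convenient reference field, such as a $\star$-scale invariant one, and then carried over to general log-correlated fields. The usual tools for the second step are two theorems of Junnila, Saksman and Webb \cite{JSW}; see \cite{Je,La2,Po} for examples. The purpose of this article is to prove both theorems in a simpler way.

The first theorem is global and applies to general Gaussian fields.

\begin{thmA}
Let $U\subset\R^d$ be a domain and $\alpha\in\R$. Let $X_1,X_2$ be centered Gaussian random elements of $H^\alpha_{loc}(U)$ with covariance kernels $C_1,C_2\in L^1_{loc}(U\times U)$, and suppose that $C_1-C_2\in H^{d+\varepsilon}_{loc}(U\times U)$ for some $\varepsilon>0$. If $V$ is a bounded open set with $\overline V\subset U$, then one probability space carries copies of $X_1$ and $X_2$ and a Gaussian process $G$, almost surely H\"older continuous on $V$, such that
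\[
X_1=X_2+G\quad\text{on }V.
\]
Moreover, $X_1$, $X_2$ and $G$ are jointly Gaussian on $V$.
\end{thmA}

The proof in \cite{JSW} splits the operator $T$ given by a cut-off of $C_1-C_2$ into its positive and negative parts. Its main step shows that $T\mapsto|T|$ preserves the Sobolev regularity of kernels. This uses an approximation by smooth kernels of finite rank, a continuity theorem for $T\mapsto |T|$ in the Hilbert--Schmidt norm, and weak compactness. Two auxiliary fields are then added and the resulting Gaussian Hilbert spaces are glued together.

We do not split $C_1-C_2$. We choose an inner product that dominates both covariances, so that they become operators $0\le T_1,T_2\le I$. With a single white noise $W$ we then set
\[
X_i(\varphi)=W(T_i^{1/2}\varphi),\qquad i=1,2.
\]
The inequality $(1-\sqrt t)^2\le 1-t$ on $[0,1]$ shows that $X_1-X_2$ is regular.

The second theorem is local, and its summands are independent. We state it briefly here; the complete version is Theorem \ref{th:local}.

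\begin{thmB}
Let $X$ be a centered Gaussian field on a domain $U\subset\R^d$ with covariance $\log(1/|x-y|)+g(x,y)$, where $g\in H^{d+\varepsilon}_{loc}(U\times U)$ for some $\varepsilon>0$. On an extension of the probability space, $X=L+R$ in a neighbourhood of any given point of $U$, where $L$ is almost $\star$-scale invariant, $R$ is Gaussian and almost surely H\"older continuous, and $L$ and $R$ are independent.
\end{thmB}

The proof in \cite{JSW} first establishes Sobolev regularity for the remainder term in the covariance of a $\star$-scale invariant field. It then shows, by estimates on derivatives of each order and two interpolation arguments, that a function vanishing at the origin has small Sobolev norm after a cut-off. We need neither step. When a ball of radius $r$ is rescaled to unit size, the logarithm releases the constant $\log(1/r)$, which controls the mean of a test function. On test functions of mean zero the contribution of $g$ shrinks like a power of $r$. As a by-product, the Sobolev regularity and the positive integral that \cite{JSW} require of the seed covariance become unnecessary.

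Several ingredients come from earlier work. Our Lemma \ref{le:dom} is \cite[Lemma 4.6(i)]{JSW}, and the Fourier lower bound in Lemma \ref{le:N} is a variant of \cite[Lemma 4.6(ii)]{JSW}. There they serve only for Theorem B, and we prove both below. Lacoin \cite[Appendix A]{La1} used that lemma to approximate log-correlated kernels by kernels with a $\star$-scale invariant part. Realising a dominated covariance through the square root of the associated operator is standard; see for instance \cite[Corollary 3.5]{JT}. Majorants of a covariance difference are used to couple stationary fields in \cite{DF}, and fields on the circle in \cite{CCFF}. The positivity of the purely logarithmic kernel on small balls goes back to Fuglede \cite{Fu}. Finally, versions of Theorem B for non-degenerate fields were proved by operator methods on relatively compact subdomains \cite{AJJ} and on the torus \cite{BOW}; we do not reprove those extensions. What we add is the coupling estimate of Lemma \ref{le:couple}, its use for Theorem A, and the scaling argument for Theorem B.

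Section \ref{se:prel} fixes notation and lists the textbook facts we use. Theorem A is proved in Section \ref{se:A} and Theorem B in Section \ref{se:B}.

\section{Preliminaries}\label{se:prel}

Throughout, $\delta\in(0,1)$ is a fixed number with $\delta\le\varepsilon$, and $s:=d+\delta$. We write $B$ for the open unit ball of $\R^d$ and $e_1$ for the first unit vector. Test functions are real-valued, and $\widehat f(\xi)=\int e^{-2\pi i\xi\cdot x}f(x)\,dx$. The letter $A$ denotes constants whose value may change.

\subsection{Log-correlated fields}\label{ss:fields}
For a locally integrable symmetric kernel $K$ and a test function $\varphi$ we put
\[
K[\varphi]:=\iint K(x,y)\varphi(x)\varphi(y)\,dx\,dy .
\]
For an even function $f$ on $\R^d$, the symbol $f[\varphi]$ refers to the kernel $f(x-y)$. If $f$ is also integrable, then $f[\varphi]=\int\widehat f\,|\widehat\varphi|^2$.

A \emph{seed} is a radial, integrable, H\"older continuous and positive definite function $k:\R^d\to\R$ with $k(0)=1$. An example is $e^{-|x|^2}$. The Fourier transform of a seed is radial, bounded, continuous, non-negative and not identically zero. The \emph{almost $\star$-scale invariant field} with seed $k$ and parameter $\delta$ is the centered Gaussian field on $\R^d$ with covariance $\Lambda(x-y)$, where
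\begin{equation}\label{eq:Lambda}
\Lambda(x):=\int_1^\infty k(tx)\,(1-t^{-\delta})\,\frac{dt}{t}.
\end{equation}
With $t=e^u$ this is the definition in \cite[Section 4]{JSW}. The function $\Lambda$ is integrable, and $\widehat\Lambda$ is bounded and non-negative. Hence the field exists: it is white noise filtered by the bounded multiplier $\widehat\Lambda^{1/2}$, and it is a random element of $H^{-d}_{loc}(\R^d)$. Replacing $k$ by the seed $k(\cdot/r)$ replaces $\Lambda$ by $\Lambda(\cdot/r)$.

\subsection{Sobolev spaces}
The space $H^a(\R^n)$ has the norm $\|f\|_{H^a}^2=\int(1+|\xi|^2)^a|\widehat f(\xi)|^2d\xi$, and its dual is $H^{-a}(\R^n)$. We use the embedding
\begin{equation}\label{eq:emb}
H^{n/2+\gamma}(\R^n)\subset C^\gamma(\R^n),\qquad 0<\gamma<1,
\end{equation}
see \cite[Section 2.8.1]{Tr}. One norm occurs so often that we abbreviate it:
\[
\|\varphi\|_*^2:=\|\varphi\|^2_{H^{-s/2}(\R^d)}=\int_{\R^d}(1+|\xi|^2)^{-s/2}|\widehat\varphi(\xi)|^2\,d\xi .
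\]
Since $s/2\le d$, duality and a cut-off equal to $1$ on $B$ give
\begin{equation}\label{eq:dual}
\Big|\int f\psi\Big|\le A\,\|f\|_{C^d(2B)}\|\psi\|_*\qquad\text{for } f\in C^\infty(\R^d),\ \psi\in C_c^\infty(B).
\end{equation}

\begin{lemma}\label{le:dom}
Let $K\in H^s_{loc}(U\times U)$, and let $V$ be a bounded open set with $\overline V\subset U$. There is $M>0$ such that $|K[\varphi]|\le M\|\varphi\|_*^2$ for all $\varphi\in C_c^\infty(V)$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(U)$ equal to $1$ on $V$. By duality,
\[
|K[\varphi]|\le\|(\chi\otimes\chi)K\|_{H^s(\R^{2d})}\,\|\varphi\otimes\varphi\|_{H^{-s}(\R^{2d})}.
\]
The last factor is at most $\|\varphi\|_*^2$, because $(1+|\xi|^2+|\eta|^2)^2\ge(1+|\xi|^2)(1+|\eta|^2)$.
\end{proof}

\subsection{Two facts from probability}
We use the following standard results.

\smallskip
\noindent\emph{Kolmogorov's criterion} \cite[Theorem 3.23]{Ka}. Let $G$ be a centered Gaussian process on $\R^d$, or on a closed ball, with $\E|G(x)-G(y)|^2\le A|x-y|^\gamma$ for some $\gamma>0$. Then $G$ has a modification that is H\"older continuous on bounded sets.

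\smallskip
\noindent\emph{Transfer} \cite[Corollary 6.11]{Ka}. Let $Z$ be a random element of a Polish space, let $F$ be a Borel map from that space to $\R^{\N}$, and let $\eta$ be a random sequence with the law of $F(Z)$. Then an extension of the probability space of $\eta$ carries a copy $Z'$ of $Z$ with $F(Z')=\eta$ almost surely.

\smallskip
Transfer serves only to turn identities between random sequences into identities between random distributions. For this we note that the spaces $H^a_{loc}(U)$ are Polish, and that $C_c^\infty(V)$ contains a dense sequence for every open set $V$.

\section{Global coupling of Gaussian fields: Proof of Theorem A}\label{se:A}

The coupling comes from a general fact about quadratic forms.

\begin{lemma}\label{le:couple}
Let $q_1,q_2,p$ be non-negative quadratic forms on a real vector space $E$, with $p$ positive definite and $|q_1-q_2|\le p$. Then there are linear maps $Y_1,Y_2$ from $E$ into one centered Gaussian Hilbert space such that, for all $\varphi\in E$,
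\[
\E Y_i(\varphi)^2=q_i(\varphi)\quad(i=1,2),\qquad \E\big(Y_1(\varphi)-Y_2(\varphi)\big)^2\le2p(\varphi).
\]
\end{lemma}

\begin{proof}
Let $H$ be the completion of $E$ in the Hilbert norm $\|\varphi\|^2=q(\varphi)$, where $q:=\frac12(q_1+q_2+p)$. The hypothesis says that $0\le q_i\le q$. Thus $q_i(\varphi)=\langle T_i\varphi,\varphi\rangle$ for self-adjoint operators $0\le T_i\le I$ on $H$. Let $W$ be a white noise on $H$, that is, a linear isometry onto a centered Gaussian Hilbert space, and define
\[
Y_i(\varphi):=W(T_i^{1/2}\varphi).
\]
Then $\E Y_i(\varphi)^2=q_i(\varphi)$. Since $(1-\sqrt t)^2\le1-t$ for $t\in[0,1]$,
\[
\E\big(W(\varphi)-Y_i(\varphi)\big)^2=\|(I-T_i^{1/2})\varphi\|^2\le\langle(I-T_i)\varphi,\varphi\rangle=q(\varphi)-q_i(\varphi).
\]
Hence $\E(Y_1(\varphi)-Y_2(\varphi))^2\le2(q-q_1)(\varphi)+2(q-q_2)(\varphi)=2p(\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
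By Lemma \ref{le:dom} for $K=C_1-C_2$, we may apply Lemma \ref{le:couple} with $E=C_c^\infty(V)$, $q_i(\varphi)=C_i[\varphi]$ and $p(\varphi)=M\|\varphi\|_*^2$. The resulting map $Y_1-Y_2$ is bounded for the norm $\|\cdot\|_*$. It therefore extends to a bounded linear map $D$ from the Hilbert space $H^{-s/2}(\R^d)$ into the same Gaussian Hilbert space.

By the dual form of \eqref{eq:emb}, the unit point masses $\mu_x$ belong to $H^{-s/2}(\R^d)$ and satisfy $\|\mu_x-\mu_y\|_*\le A|x-y|^{\delta/2}$. By Kolmogorov's criterion, the Gaussian process
\[
G(x):=D(\mu_x),\qquad x\in\R^d,
\]
can be taken H\"older continuous on bounded sets. For $\varphi\in C_c^\infty(V)$, the Riemann sums of $\int\varphi(x)\mu_x\,dx$ converge to $\varphi$ in $H^{-s/2}(\R^d)$. Applying $D$ to them gives
\begin{equation}\label{eq:G}
Y_1(\varphi)-Y_2(\varphi)=\int G(x)\varphi(x)\,dx\qquad\text{almost surely}.
\end{equation}

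Finally, let $(\varphi_n)$ be dense in $C_c^\infty(V)$. The centered Gaussian sequences $(Y_i(\varphi_n))_n$ and $(X_i(\varphi_n))_n$ have the same covariance, and so the same law. Transfer gives copies $X_i'$ of $X_i$ in $H^\alpha_{loc}(U)$ with $X_i'(\varphi_n)=Y_i(\varphi_n)$ for all $n$, almost surely. By \eqref{eq:G} and density, almost surely $X_1'=X_2'+G$ on $V$. The variables $X_i'(\varphi)$ with $\varphi\in C_c^\infty(V)$ and the variables $G(x)$ all lie in one Gaussian Hilbert space, so they are jointly Gaussian.
\end{proof}

\begin{remark}
The proof uses only the bound $|C_1[\varphi]-C_2[\varphi]|\le M\|\varphi\|_*^2$ on $C_c^\infty(V)$. In particular, the covariances may be arbitrary distributions. The bound also holds whenever $C_1-C_2=f(x-y)$ on $V\times V$ with $|\widehat f(\xi)|\le M(1+|\xi|^2)^{-s/2}$. \enddef
\end{remark}

\section{Local splitting of log-correlated fields: Proof of Theorem B}\label{se:B}

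After a translation we may assume that the given point is the origin. Theorem B is then part (ii) of the following statement, which is the counterpart of \cite[Theorem 4.5]{JSW}. Note that the kernel is not assumed to be a covariance.

\begin{theorem}\label{th:local}
Let $0\in U$ and $C(x,y)=\log(1/|x-y|)+g(x,y)$, where $g\in H^{d+\varepsilon}_{loc}(U\times U)$ is real and symmetric. Let $k$ be any seed and let $\delta\in(0,1)$ satisfy $\delta\le\varepsilon$. The following hold for all sufficiently small $r>0$.

\smallskip
\noindent{\rm(i)} On $rB$, the kernel $C$ is the covariance of a sum $L+R$ of independent centered Gaussian fields. Here $L$ is almost $\star$-scale invariant with seed $k(\cdot/r)$ and parameter $\delta$, and $R$ is almost surely H\"older continuous.

\smallskip
\noindent{\rm(ii)} If $X$ is a centered Gaussian field with covariance $C$, then $L$ and $R$ can be defined on an extension of its probability space so that $X=L+R$ on $rB$.
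\end{theorem}

We need two estimates for test functions of mean zero. The first concerns what is left of the logarithm after \eqref{eq:Lambda} is removed.

\begin{lemma}\label{le:N}
The function $N(x):=\log(1/|x|)-\Lambda(x)$ extends to a H\"older continuous function on $\R^d$. There is $c>0$ such that $N[\psi]\ge c\|\psi\|_*^2$ for all $\psi\in C_c^\infty(\R^d)$ with $\int\psi=0$.
\end{lemma}

\begin{proof}
For $x\ne0$ the integral $J(x):=\int_0^\infty(k(tx)-\1_{t<1})\,dt/t$ converges, since $k$ is H\"older continuous, radial and integrable. The function $J$ is radial and satisfies $J(ax)=J(x)-\log a$ for $a>0$. Thus $J(x)=\log(1/|x|)+J(e_1)$. Subtracting \eqref{eq:Lambda} gives
\begin{equation}\label{eq:N}
N(x)=-J(e_1)+\int_0^\infty\big(k(tx)w(t)-\1_{t<1}\big)\frac{dt}{t},\qquad w(t):=\min(1,t^{-\delta}).
\end{equation}
Being bounded, $k$ is H\"older continuous with some exponent $\gamma\in(0,\delta)$. So is $N$, because $\int_0^\infty t^{\gamma}w(t)\,dt/t<\infty$.

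If $\int\psi=0$, the constants in \eqref{eq:N} do not contribute to $N[\psi]$. Hence
\[
N[\psi]=\int_{\R^d}|\widehat\psi(\xi)|^2\int_0^\infty t^{-d}\,\widehat k(\xi/t)\,w(t)\,\frac{dt}{t}\,d\xi .
\]
Substitute $t=|\xi|v$ and use $w(ab)\ge w(a)w(b)$. This shows that the inner integral is at least
\[
c\,|\xi|^{-d}w(|\xi|)\ge c\,(1+|\xi|^2)^{-s/2},\qquad\text{where}\quad c:=\int_0^\infty v^{-d}\,\widehat k(e_1/v)\,w(v)\,\frac{dv}{v}>0.\qedhere
\]
\end{proof}

The second estimate describes the effect of scaling. We write $\varphi_r:=r^{-d}\varphi(\cdot/r)$.

\begin{lemma}\label{le:scale}
If $\psi\in C_c^\infty(B)$ and $\int\psi=0$, then $\|\psi_r\|_*^2\le Ar^\delta\|\psi\|_*^2$ for all $r>0$.
\end{lemma}

\begin{proof}
We have
\[
\|\psi_r\|_*^2\le\int|\xi|^{-s}|\widehat\psi(r\xi)|^2\,d\xi=r^\delta\int|\xi|^{-s}|\widehat\psi(\xi)|^2\,d\xi .
\]
The part of the last integral over $|\xi|>1$ is at most $A\|\psi\|_*^2$. For $|\xi|\le1$, the bound \eqref{eq:dual} with $f(x)=e^{-2\pi i\xi\cdot x}-1$ gives $|\widehat\psi(\xi)|\le A|\xi|\,\|\psi\|_*$. Since $|\xi|^{2-s}$ is integrable over the unit ball, the claim follows.
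\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
Fix $r_0\in(0,1)$ with $r_0\overline B\subset U$, and let $r<r_0$. The covariance of $R$ has to be
\[
Q(x,y):=C(x,y)-\Lambda\Big(\frac{x-y}{r}\Big)=\log\frac1r+N\Big(\frac{x-y}{r}\Big)+g(x,y).
\]
This kernel is H\"older continuous on $r\overline B\times r\overline B$, by Lemma \ref{le:N} and \eqref{eq:emb}. We show that it is positive semi-definite when $r$ is small.

Every test function on $rB$ has the form $\varphi_r$ with $\varphi\in C_c^\infty(B)$. Fix a non-negative $\rho\in C_c^\infty(B)$ with $\int\rho=1$, and write $\varphi=\psi+m\rho$ with $m=\int\varphi$, so that $\int\psi=0$. Then
\[
Q[\varphi_r]=m^2\log\frac1r+N[\varphi]+g[\varphi_r].
\]
The constants below do not depend on $r$ or $\varphi$. By Lemma \ref{le:N}, and by \eqref{eq:dual} for the smooth function $N*\rho$,
\[
N[\varphi]=N[\psi]+2m\int(N*\rho)\psi+m^2N[\rho]\ \ge\ c\|\psi\|_*^2-A|m|\,\|\psi\|_*-Am^2 .
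\]
The norms $\|\rho_r\|_*$ are bounded, because $|\widehat{\rho_r}|\le1$ and $s>d$. So Lemma \ref{le:dom} with $V=r_0B$ and Lemma \ref{le:scale} give
\[
|g[\varphi_r]|\le M\|\psi_r+m\rho_r\|_*^2\le Ar^\delta\|\psi\|_*^2+Am^2 .
\]
Using $A|m|\,\|\psi\|_*\le\frac c2\|\psi\|_*^2+\frac{A^2}{2c}m^2$, we arrive at
\[
Q[\varphi_r]\ \ge\ \Big(\frac c2-Ar^\delta\Big)\|\psi\|_*^2+\Big(\log\frac1r-2A-\frac{A^2}{2c}\Big)m^2 .
\]
Both coefficients are positive for small $r$.

For such $r$ the continuous kernel $Q$ is the covariance of a centered Gaussian process $R$ on $r\overline B$. By Kolmogorov's criterion we may take $R$ H\"older continuous. Choosing $L$ independent of $R$ proves (i). For (ii), let $(\varphi_n)$ be dense in $C_c^\infty(rB)$. Apply transfer to the random element $Z=(L,R)$ of $H^{-d}_{loc}(\R^d)\times C(r\overline B)$, with $F(L,R)=((L+R)(\varphi_n))_n$ and $\eta=(X(\varphi_n))_n$.
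\end{proof}

\begin{remark}
The statement of \cite[Theorem 4.5]{JSW} places no upper bound on $\delta$, although its proof uses that $g\in H^{d+2\delta}_{loc}$. The condition $\delta\le\varepsilon$ above costs nothing, because the conclusion can fail without it.

Indeed, let $\varepsilon<\sigma<\delta<1$ and let $k$ be a seed in the Schwartz class. Take $\chi\in C_c^\infty(\R^d)$ equal to $1$ near the origin, and put
\[
u_n(x):=\chi(x)\cos(2\pi2^nx_1),\qquad g:=-\sum_{n\ge1}2^{-n(d+\sigma)}u_n\otimes u_n .
\]
Since $\|u_n\otimes u_n\|_{H^{d+\varepsilon}}=O(2^{n(d+\varepsilon)})$, we have $g\in H^{d+\varepsilon}(\R^{2d})$. Hence $C$ is a covariance near the origin, by Theorem \ref{th:local} with parameter $\varepsilon$.

Now fix any dilation factor $\lambda>0$. By \eqref{eq:N}, the function $h(x):=\log(1/|x|)-\Lambda(\lambda x)$ is the sum of a smooth function and a function with Fourier transform $O((1+|\xi|)^{-d-\delta})$. Let $\theta\ge0$ be a non-zero test function supported where $\chi=1$. Then
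\[
h[\theta u_n]=O(2^{-n(d+\delta)}),\qquad g[\theta u_n]\le-2^{-n(d+\sigma)}\Big(\int\theta u_n^2\Big)^2,
\]
and $\int\theta u_n^2\to\frac12\int\theta>0$. The sum $h[\theta u_n]+g[\theta u_n]$ is therefore negative for large $n$. So $C(x,y)-\Lambda(\lambda(x-y))$ is not a covariance on any neighbourhood of the origin. \enddef
\end{remark}

\end{document}
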